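\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\pa{\partial}
\def\E{\mathcal E}
\def\const{\mathrm{const}}
\numberwithin{equation}{section}
\def\qed{\vrule height0.6em width0.3em depth0pt}

\title{\bf Generalized symmetry classification of affine linear equations on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all autonomous affine linear equations on the square lattice which satisfy the generalized symmetry test of Levi and Yamilov and cannot be reduced by summation. No restriction is imposed on the 16 coefficients. The answer consists of ten families. Up to lattice-dependent M\"obius transformations and symmetries of the lattice, each such equation is a case of Viallet's $Q_V$ equation, or one of six equations of the Levi--Yamilov table, or linearizable. The proof is geometric and requires no computer algebra.
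\end{abstract}

\section{Introduction}\label{sec1}

The existence of generalized symmetries is one of the few integrability criteria which can lead to complete lists of equations. For differential difference equations of the Volterra type such a list is due to Yamilov, see \cite{y06}. For the fully discrete equations
\begin{equation}\label{i1}
\E(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0
\end{equation}
Levi and Yamilov \cite{ly09,ly11} turned this criterion into a test. Eq.~(\ref{i1}) {\sl satisfies the test} if it has an autonomous symmetry
\begin{equation}\label{i2}
u_{n,m,t}=\mathcal G(u_{n+1,m},u_{n-1,m},u_{n,m},u_{n,m+1},u_{n,m-1})
\end{equation}
which depends on each of the four variables $u_{n\pm1,m}$, $u_{n,m\pm1}$. In \cite{ly11} the test was applied to eight examples. The outcome was a table of equations T1--T7, with two particular cases T1*, T2*, which satisfy the test and lie outside the $Q_V$ equation \cite{v09}. The question of which other equations satisfy it was left open.

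We answer this question for {\sl affine linear} equations, i.e.\ when $\E$ is an irreducible complex polynomial of degree one in each variable. We leave aside only the {\sl trivial} equations. These are the ones which can be written, up to the exchange $n\leftrightarrow m$, as
\begin{equation}\label{triv}
F(u_{n,m+1},u_{n+1,m+1})=M\bigl(F(u_{n,m},u_{n+1,m})\bigr),
\end{equation}
where $F$ is a ratio of bilinear polynomials and $M$ is a M\"obius function. One summation turns (\ref{triv}) into a two-point equation.

The closest earlier results are the following.
\begin{enumerate}
\item Xenitidis \cite{x09}, extending \cite{ttx07}, constructed symmetries for the {\sl Klein type} equations, i.e.\ those for which both reflections $n\to-n$, $m\to-m$ preserve $\E$ up to sign. This class contains $Q_V$ and the autonomous Adler--Bobenko--Suris equations \cite{abs03}.
\item Garifullin and Yamilov \cite{gy12} classified the 12-parameter subclass
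\[
\pa^2\E/\pa u_{n+1,m}\pa u_{n+1,m+1}=0,
\]
chosen because one integrability condition simplifies there. They assumed that there are no first integrals on at most five points. On the other hand they allowed (\ref{i2}) to depend on $n,m$, which neither \cite{ly11} nor the present paper does.
\item In \cite{gy15,ggy19} a symmetry is taken from a known list, and the equations admitting it are found.
\item Further integrability conditions were derived in \cite{mwx11,ggh11,mx14}. Some integrable equations require symmetries of higher order \cite{a11,gy12,mx14}, so the test does not detect every integrable equation.
\end{enumerate}
To our knowledge the full 16-parameter class has not been classified before. Our main result, Theorem \ref{main}, does this with no assumption on discrete symmetries, on first integrals, or on the form of $\mathcal G$.

In Section \ref{sec2} we show that a symmetry defines a doubly ruled surface, and that this leaves very few possibilities for its form. In Section \ref{sec3} we carry out the classification. The resulting list is collected in Section \ref{sec4} and compared with the table of \cite{ly11}. Appendix \ref{app} treats the equations with two twisted reflection symmetries.

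\section{Theoretical results}\label{sec2}

We put $x=u_{0,0}$, $y=u_{1,0}$, $X=u_{0,1}$, $Y=u_{1,1}$ and write the equation as $\E(x,y,X,Y)=0$. The variables range over the Riemann sphere, so a drop in the degree of a polynomial counts as a root at $\infty$. Two equations are {\sl equivalent} if they are related by a constant M\"obius transformation of $u$ and by the changes $n\leftrightarrow m$, $n\to-n$, $m\to-m$.

The symmetry condition is
\begin{equation}\label{lin}
L\mathcal G\equiv \E_x\mathcal G_{0,0}+\E_y\mathcal G_{1,0}+\E_X\mathcal G_{0,1}+\E_Y\mathcal G_{1,1}=0,
\end{equation}
where $\mathcal G_{i,j}$ are the shifts of $\mathcal G$. We assume that $\mathcal G$ is meromorphic in $D^5$ for some domain $D\subset\mathbb C$. Condition (\ref{lin}) is required on an open set of $D$-valued solutions on a sufficiently large finite piece of the lattice. Identities obtained there are extended by analyticity. The mixed derivative of (\ref{lin}) with respect to $u_{2,0},u_{0,2}$, and the three similar ones, give \cite{ly09,ly11}
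\begin{equation}\label{split}
\mathcal G=\Phi(u_{-1,0},u_{0,0},u_{1,0})+\Psi(u_{0,-1},u_{0,0},u_{0,1}).
\end{equation}
We do not assume that $\Phi$ and $\Psi$ are symmetries separately.

We shall use four of the biquadratic polynomials of \cite{abs03,abs09}:
\[
\begin{array}{ll}
h(x,y)=\E_X\E_Y-\E\E_{XY},\quad & H(X,Y)=\E_x\E_y-\E\E_{xy},\\[2pt]
d(x,Y)=\E_y\E_X-\E\E_{yX}, & e(y,X)=\E_x\E_Y-\E\E_{xY}.
\end{array}
\]
They are covariant under M\"obius transformations of each variable, and nonzero as $\E$ is irreducible. On $\E=0$ one has $hH=de$.

The coefficients of $\E$ form a $4\times4$ matrix which pairs $(1,x,y,xy)$ with $(1,X,Y,XY)$. We call its rank the {\sl row rank} $\rho_r$. The {\sl column rank} $\rho_c$ is defined by pairing $(1,x,X,xX)$ with $(1,y,Y,yY)$. Both ranks are at least 2. We call $(p,q)$ a {\sl null pair} of the right edge if $\E(x,p,X,q)\equiv0$, and similarly for the other edges. If $\rho_c\ge3$, the left and right edges have at most one null pair each.

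\begin{lemma}\label{l1}
Let $\rho_r\ge3$. Then the curves $\E(x,y,\cdot,\cdot)=0$ form a two-parameter family. A relation $F(x,y)=\tilde F(X,Y)$ can hold on an open part of $\E=0$ only for constant $F$. An identity $\E(x,\phi(x),X,\phi(X))\equiv0$ can hold only for constant $\phi$. The same is true for columns if $\rho_c\ge3$.
\end{lemma}

\paragraph{Proof.} A linear map of rank at least 3 sends the quadric $(1:x:y:xy)$ onto a surface. So there is a two-parameter family of curves, generically irreducible as $h\neq0$, and they cannot all be level curves of a nonconstant $\tilde F$. If $\phi$ is not constant, the vectors $(1,x,\phi,x\phi)$ span a space of dimension at least 3. A bilinear form on $\mathbb C^4$ which vanishes on such a space has rank at most 2. \qed

\paragraph{Step 1. Integrability conditions.}
Denote $u_{-1,0},u_{0,0},u_{1,0}$ by $a,u,b$, and the three values above them by $A,U,B$. The variables $a,u,b,U$ are independent. For fixed $u,U$, the value $A$ is a M\"obius function of $a$, and $B$ is a M\"obius function of $b$. Their derivatives will be denoted by $A'$, $B'$. Put
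\[
R_+(u,b;U)=-\frac{e(b,U)}{h(u,b)},\qquad R_-(a,u;U)=-\frac{d(a,U)}{h(a,u)}.
\]
These are the values of $-\E_x/\E_X$ on the right square and of $-\E_y/\E_Y$ on the left square.

Only the terms $\E_x\Phi_{0,0}+\E_X\Phi_{0,1}$ of (\ref{lin}) involve $a$. Hence $\Phi(A,U,B)-R_+\Phi(a,u,b)$ does not depend on $a$. In the same way the left square shows that $\Phi(A,U,B)-R_-\Phi(a,u,b)$ does not depend on $b$. So
\begin{equation}\label{c1}
\Phi_b(A,U,B)B'=R_-\Phi_b(a,u,b),\qquad \Phi_a(A,U,B)A'=R_+\Phi_a(a,u,b).
\end{equation}
These are the first two integrability conditions of \cite{ly09}. As $R_-A'=H(A,U)/h(a,u)$ and $R_+B'=H(U,B)/h(u,b)$, they can be rewritten as
\begin{equation}\label{c2}
\frac{\Phi_b(A,U,B)}{H(A,U)}A'B'=\frac{\Phi_b(a,u,b)}{h(a,u)},\qquad
\frac{\Phi_a(A,U,B)}{H(U,B)}A'B'=\frac{\Phi_a(a,u,b)}{h(u,b)}.
\end{equation}

We can also eliminate $\Phi(A,U,B)$, by subtracting the two expressions above. Doing the same with the row below, we obtain
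\begin{equation}\label{sep}
\pa_a\pa_b\bigl[(R_+-R_-)\Phi\bigr]=0,\qquad \pa_a\pa_b\bigl[(S_+-S_-)\Phi\bigr]=0.
\end{equation}
Here $\Phi=\Phi(a,u,b)$, and with $v=u_{0,-1}$
\[
S_+(u,b;v)=-\frac{d(v,b)}{H(u,b)},\qquad S_-(a,u;v)=-\frac{e(v,a)}{H(a,u)}.
\]
The relation $hH=de$ means that
\begin{equation}\label{RS}
R_+(u,b;U)\,S_+(U,B;u)=R_-(a,u;U)\,S_-(A,U;u)=1.
\end{equation}
The functions $R_\pm$, $S_\pm$ are quadratic polynomials in their last argument. For fixed generic $u$ we regard them as rational curves in the space $\mathbb C^3$ of such polynomials, parametrized by $b$ or $a$.

\paragraph{Step 2. A doubly ruled surface.}
Equations of the form (\ref{sep}) can be solved geometrically.

\begin{lemma}\label{l2}
Let $r_+(b)$, $r_-(a)$ be nonconstant analytic curves in $\mathbb C^N$. Let $F(a,b)$ satisfy $F_aF_b\ne0$ and $\pa_a\pa_b[(r_+-r_-)F]=0$. Then one of the following holds.
\begin{enumerate}
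\item[(i)] $F=f(a)g(b)+\const$, and $r_+$, $r_-$ are affine functions of $1/g$, $1/f$, respectively; or $F=f(a)+g(b)$, and they are affine functions of $g$, $f$.
\item[(ii)] The two curves lie on the same line.
\item[(iii)] The two curves lie on the same smooth conic. There are functions $\sigma(a)$, $\tau(b)$ and a homogeneous parametrization $\mathbf n$ of the conic by quadratic polynomials, with last component $n_0$, such that
\[
(r_+,1)\propto\mathbf n(\tau),\qquad (r_-,1)\propto\mathbf n(\sigma),\qquad F_b=\frac{\tau'\,n_0(\sigma)}{(\sigma-\tau)^2}.
\]
\end{enumerate}
\end{lemma}

\paragraph{Proof.} Write $(r_+-r_-)F=w_-(a)-w_+(b)$ and consider the point
\[
P(a,b)=(Fr_++w_+,\,F)=(Fr_-+w_-,\,F)\in\mathbb C^{N+1}.
\]
We have $P_a=F_a\,(r_+,1)$ and $P_b=F_b\,(r_-,1)$. So $P$ sweeps a surface on which both families of coordinate curves are straight lines. If two generic lines of the first family are coplanar, their plane contains the second family. Otherwise the second family consists of transversals to three skew lines. Thus the surface is a plane or a smooth quadric in a three-dimensional subspace. A plane gives (ii).

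Let the quadric meet the hyperplane at infinity in two lines. Then $P=P_0+\sigma P_1+\tau P_2+\sigma\tau P_3$ with $\sigma=\sigma(a)$, $\tau=\tau(b)$, and $F$ has one of the forms in (i). The equation for $F$ becomes $(gr_+)'/g'=(fr_-)'/f'$ or $r_+'/g'=r_-'/f'$. Both sides must be constant, and this gives (i).

Otherwise the section at infinity is a smooth conic. Choose the parameters of the two rulings so that its equation is $\sigma=\tau$. Then $P=\mathbf m(\sigma,\tau)/(\sigma-\tau)$ with bilinear $\mathbf m$, and (iii) follows with $\mathbf n(\sigma)=\mathbf m(\sigma,\sigma)$. \qed

\paragraph{Step 3. When the curves are lines.}
The last lemma shows what cases (i) and (ii) mean for the equation.

\begin{lemma}\label{l3}
Let $\rho_r,\rho_c\ge3$. Then:
\begin{enumerate}
\item[(a)] the curves $R_\pm$, $S_\pm$ are nonconstant;
\item[(b)] $d$ and $e$ do not both split into products of polynomials in one variable;
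\item[(c)] if $R_+$ and $S_+$ are lines, then both have degree one in $b$, and the right edge has a null pair. The same holds for $R_-$, $S_-$ and the left edge.
\end{enumerate}
\end{lemma}

\paragraph{Proof.} (a) If $R_+$ did not depend on $b$, all curves $\E(\cdot,y,\cdot,Y)=0$ would solve one equation $dX/dx=R_+$, contrary to Lemma \ref{l1}. The other cases follow by reflections.

(b) Let $d=d_1(x)d_2(Y)$ and $e=e_1(y)e_2(X)$. Then $h/(d_1e_1)=d_2e_2/H$ on $\E=0$. By Lemma \ref{l1} both sides are constant, so $R_+$ does not depend on $b$, contrary to (a).

(c) Each curve is an affine function of a scalar rational function of degree one or two. By (\ref{RS}) the two degrees are equal, and the map $b\mapsto B$ sends critical points to critical points.

Suppose that the degree is two. Let $\iota$ be the involution of $b$ which preserves $R_+$. Then $e(\iota b,\cdot)\propto e(b,\cdot)$. If $e$ does not split, this leaves finitely many values for $\iota b$. So $\iota$ and its two fixed points $\phi_1,\phi_2$ do not depend on $u$. Let $\psi_1(U),\psi_2(U)$ be the critical points of $S_+(U,\cdot)$. Then $\E(u,\phi_i,U,\psi_i)=0$ for all $u$, whence $H(U,\psi_i)=0$. Both critical points are thus poles, which is impossible for a function of degree two. Hence $e$ splits. By the reflection $m\to-m$ so does $d$, contrary to (b).

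The degree is therefore one. So $e(\cdot,U)$ and $h(u,\cdot)$ have a common root independent of $u,U$, and so have $d(u,\cdot)$ and $H(U,\cdot)$. Send these roots to $\infty$ by separate M\"obius transformations of $y$ and $Y$, and write $\E=yYP+yP_1+YP_2+P_0$. The coefficients of $y^2$ in $h$ and $e$ are $PP_{1,X}-P_1P_X$ and $PP_{1,x}-P_1P_x$, and they vanish. If $P\ne0$, then $P_1/P$ is constant. In the same way $P_2/P$ is constant, and $\rho_c\le2$. Hence $P=0$. \qed

\section{Classification}\label{sec3}

In this Section $\E=0$ is a nontrivial equation which satisfies the test. We distinguish three cases according to the ranks. The labels L1--L10 refer to Table \ref{tab} of Section \ref{sec4}.

\paragraph{Case 1: $\rho_r\ge3$ and $\rho_c\ge3$.}
We first show that the conditions on $\Phi$ lead to one of three alternatives.
\begin{enumerate}
\item[(A)] There is a M\"obius transformation $\alpha$ such that $\E(y,\alpha x,Y,\alpha X)=0$ is the same equation as $\E=0$. Moreover, either $h=H$, or both the left and the right edge have null pairs.
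\item[(B)] The equation is equivalent to L3 or L4.
\item[(C)] After a M\"obius transformation,
\begin{equation}\label{C}
\E=c_{00}+c_{11}(xy+XY)+c_{12}xY+c_{21}Xy,\qquad c_{00}(c_{11}^2-c_{12}c_{21})\ne0 .
\end{equation}
The function $\Phi$ is given by (\ref{prod}) below with $s(u)=u$, and $\Phi_b=k(u)h(a,u)$, where
\begin{equation}\label{Ck}
\frac{(c_{11}u+c_{21}U)(c_{11}u+c_{12}U)}{(c_{12}u+c_{11}U)(c_{21}u+c_{11}U)}=\frac{k(u)}{k(U)}.
\end{equation}
\end{enumerate}

{\bf Step 1.} Suppose that one of the curves $R_\pm,S_\pm$ is not a line. Up to $m\to-m$ it is one of $R_\pm$, and case (iii) of Lemma \ref{l2} holds for this pair. A parametrization of a conic by ratios of quadratics is birational. So $\sigma$, $\tau$ are M\"obius functions, and the zeros of $n_0(\sigma)$ are those of $h(a,u)$. Therefore
\[
\Phi_b=c(u)\,h(a,u)/p(a,b)^2,
\]
where $p$ is bilinear and $p=0$ is the graph $b=\alpha a$ of a M\"obius transformation.

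On this graph $R_+=R_-$, so that
\begin{equation}\label{ed}
e(\alpha a,\cdot)\propto d(a,\cdot).
\end{equation}
The polynomial $e$ does not split, as $R_+$ is not a line. Hence $\alpha$ does not depend on $u$, and we can choose $p$ independent of $u$ too.

Comparing poles in the first relation (\ref{c1}), we see that $b=\alpha a$ implies $B=\alpha A$. This is the reflection required in (A). It gives $A'B'/p(A,B)^2=1/p(a,b)^2$, and (\ref{c2}) becomes $c(U)h(A,U)/H(A,U)=c(u)$. As $u,A,U$ are independent, $c$ is constant and $h=H$. So (A) holds.

{\bf Step 2.} Suppose now that all four curves are lines. By Lemma \ref{l3} they have degree one, and the left and right edges have null pairs. We apply Lemma \ref{l2} to the curves $r_\pm=(R_\pm,S_\pm)$ in $\mathbb C^6$.

In cases (ii) and (iii) we have $r_+(\alpha a)=r_-(a)$, where $\alpha=R_+^{-1}\circ R_-$ is a M\"obius transformation. Relation (\ref{ed}) holds again. Together with Lemma \ref{l3}(b) it shows that $e$ does not split, so $\alpha$ does not depend on $u$. For $b=\alpha a$, (\ref{RS}) gives
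\[
S_+(U,B;u)=S_-(A,U;u)=S_+(U,\alpha A;u).
\]
Hence $B=\alpha A$, and (A) holds.

In case (i) the functions $f$, $g$ are M\"obius functions of $a$, $b$. Let $\phi(u)$ be the pole of $g$. By (\ref{c1}) we have $\E(u,\phi(u),U,\phi(U))\equiv0$. By Lemma \ref{l1}, $\phi$ is a constant $b_0$, and $(b_0,b_0)$ is the null pair of the right edge. Likewise $f$ has a constant pole $a_0$, and $(a_0,a_0)$ is the null pair of the left edge.

We make $b_0=\infty$. If $a_0=\infty$, we put $s(u)=u$. Otherwise we make $a_0=0$ and put $s(u)=1/u$. The equation takes the form
\[
\sum_{i,j=0}^2c_{ij}\xi_i\eta_j=0,\qquad \xi=(1,s(x),s(X)),\quad \eta=(1,y,Y),\quad \det(c_{ij})\ne0.
\]
Let $C_{ij}$ be the cofactor of $c_{ij}$. Then $h(x,y)=\hat h(s(x),y)/s'(x)$ and $H(x,y)=\hat H(s(x),y)/s'(x)$, where
\begin{equation}\label{cof}
\begin{array}{l}
\hat h(s,y)=-C_{00}sy+C_{01}s+C_{10}y-C_{11},\\[2pt]
\hat H(s,y)=-C_{00}sy+C_{02}s+C_{20}y-C_{22}.
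\end{array}
\end{equation}
The poles of $R_+$ and $S_+$ are the zeros of the linear functions $\hat h(s(u),\cdot)$ and $\hat H(s(u),\cdot)$.

If $\Phi=f+g$, both poles are at $b=\infty$. Then $C_{00}=C_{10}=C_{20}=0$, which is impossible. So $\Phi=fg+\nu(u)$, and both poles coincide with the zero of $g$, which is finite. The same argument applies to $f$. It follows that $\hat h$ depends on both its arguments, that $\hat h=\lambda\hat H$ with a constant $\lambda$, and that
\begin{equation}\label{prod}
\Phi=k_0(u)\,\hat h(s(a),u)\,\hat h(s(u),b)+\nu(u).
\end{equation}
The quotient of the two relations (\ref{c2}) now gives
\begin{equation}\label{J}
s'(u)\,\frac{C_{01}-C_{00}u}{C_{10}-C_{00}s(u)}=\const\ne0 .
\end{equation}
When $s(u)=u$, we write $\Phi_b=k(u)h(a,u)$, and the first relation (\ref{c2}) reads
\begin{equation}\label{k}
\lambda A'B'=k(u)/k(U).
\end{equation}

If $s=1/u$, (\ref{J}) gives $C_{01}=C_{10}=0$ and $C_{00}\ne0$. If $s=u$ and $C_{00}\ne0$, it gives $C_{01}=C_{10}$, and a shift of $u$ makes both zero. In either case (\ref{cof}) yields $\lambda=1$, $C_{02}=C_{20}=0$ and $C_{11}=C_{22}$. So the matrix $(c_{ij})$ is block diagonal, with $c_{11}=c_{22}$. For $s=u$ this is (C), where (\ref{Ck}) is (\ref{k}). For $s=1/u$ we obtain L4:
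\[
c_{00}xX+c_{11}(xY+Xy)+c_{12}XY+c_{21}xy=0.
\]

There remains $s=u$ with $C_{00}=0$ and $C_{01}C_{10}\ne0$. The quadratic part of $\E$ is then a product $(p_1x+p_2X)(q_1y+q_2Y)$. One has $C_{01}/C_{02}=-q_2/q_1$ and $C_{10}/C_{20}=-p_2/p_1$, and both ratios equal $\lambda$. So we can take
\[
\E=(x-\lambda X)(y-\lambda Y)+c_{10}x+c_{20}X+c_{01}y+c_{02}Y+c_{00}.
\]
With $w=u-\lambda U$, condition (\ref{k}) becomes
\[
\frac{\lambda(w+c_{01})(w+c_{10})}{(\lambda w-c_{02})(\lambda w-c_{20})}=\frac{k(u)}{k(U)}.
\]
The right hand side has no zeros or poles along lines $w=\const$. So both sides are constant, and hence equal to 1. Letting $w\to\infty$, we get $\lambda=1$. As $c_{01}+c_{02}=-C_{10}\ne0$, we must have $c_{01}=-c_{20}$ and $c_{02}=-c_{10}$. This is L3.

{\bf Step 3.} One of (A), (B), (C) holds in each lattice direction. If (B) occurs, we are done. If (A) occurs in both directions, the equation is equivalent to L1 or L2, as shown in Appendix \ref{app}. So we may assume (C) in the first direction.

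Let (A) hold in the second direction, i.e.\ let the substitution $(X,Y,\beta x,\beta y)$ preserve the equation. Then $\beta$ preserves the null pair $(\infty,\infty)$ and is affine. As (\ref{C}) has no linear terms, $\beta u=\mu u$. Comparing coefficients, we get $\mu^2=1$ and $c_{12}=\mu c_{21}$.
\begin{itemize}
\item If $c_{12}=c_{21}$, the equation is of Klein type.
\item If $c_{12}=-c_{21}$ and $c_{11}=0$, it is L2 with $k=0$.
\item If $c_{12}=-c_{21}\ne0$ and $c_{11}\ne0$, the left hand side of (\ref{Ck}) is $(c_{11}^2u^2-c_{21}^2U^2)/(c_{11}^2U^2-c_{21}^2u^2)$. Its factors must cancel, so $c_{21}^4=c_{11}^4$. By (\ref{C}) this means $c_{21}^2=c_{11}^2$. Then $k(u)/k(U)=-1$, which is impossible.
\end{itemize}

Let (C) hold in the second direction too. Then the bottom edge of (\ref{C}) has a null pair $(p,p)$, which forces $p=\infty$ and $c_{11}=0$. The normalizations of $u$ in the two directions differ only by a scaling, and we can take $\E=xY+\delta Xy+1$. By (\ref{prod}) and (\ref{Ck}),
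\[
\mathcal G=\gamma_1\frac{u_{1,0}u_{-1,0}}{u_{0,0}}+\gamma_2\frac{u_{0,1}u_{0,-1}}{u_{0,0}}+\nu(u_{0,0}),\qquad \gamma_1\gamma_2\ne0 .
\]
Condition (\ref{lin}) becomes
\[
\gamma_1\Bigl(\frac{yY}{xX}+\frac{xX}{yY}\Bigr)+\gamma_2\Bigl(\frac{XY}{xy}+\frac{xy}{XY}\Bigr)
=Y\nu(x)+x\nu(Y)+\delta\bigl(X\nu(y)+y\nu(X)\bigr).
\]
The commuting operators $x\pa_x-Y\pa_Y$ and $y\pa_y-X\pa_X$ are tangent to $\E=0$. Their product annihilates the right hand side but not the left hand side. So this case does not occur, and we have proved:

\begin{theorem}\label{t1}
If $\rho_r,\rho_c\ge3$ and the test is satisfied, then the equation is equivalent to one of L1--L4.
\end{theorem}

\paragraph{Case 2: exactly one rank equals 2.}
We begin with some facts valid whenever $\rho_c=2$; they will also be used in Case 3.

The equation has the form $F(x,X)=\tilde F(y,Y)$, where $F$, $\tilde F$ are ratios of bilinear polynomials. The level curves of $F$ are graphs of M\"obius transformations with matrices $M_0+wM_1$. The Jordan form of $M_0^{-1}M_1$ shows that $F$ is a M\"obius function of $m_1(x)m_3(X)$ or of $m_1(x)+m_3(X)$, where the $m_i$ are M\"obius functions. The same holds for $\tilde F$. Putting $t_i=\log m_i$ or $t_i=m_i$, respectively, we get
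\begin{equation}\label{tau}
t_2(y)+t_4(Y)=\tau\bigl(t_1(x)+t_3(X)\bigr).
\end{equation}
Here $\tau$ is a M\"obius function, possibly preceded by $\exp$ and possibly followed by $\log$. In particular it is a polynomial only if it is affine. Each $\theta_i=1/t_i'$ is a quadratic polynomial. Its roots are the zero and the pole of $m_i$ if $t_i=\log m_i$, and the pole taken twice if $t_i=m_i$.

At fixed $X,Y$ we have $dy/dx=\tau'\theta_2(y)/\theta_1(x)$. Hence $\rho_r=2$ if and only if $\tau$ is affine.

From (\ref{tau}) we find $R_+=-\theta_3(U)/\theta_1(u)$ and $R_-=-\theta_4(U)/\theta_2(u)$. If $R_+=R_-$, then $F$ and $\tilde F$ have the same level curves, and the equation is trivial. So (\ref{sep}) gives $\Phi_{ab}=0$, and (\ref{c1}) becomes
\begin{equation}\label{c3}
\Phi_b(u,b)\frac{\theta_2(b)}{\theta_2(u)}=\Phi_b(U,B)\frac{\theta_4(B)}{\theta_4(U)},\qquad
\Phi_a(a,u)\frac{\theta_1(a)}{\theta_1(u)}=\Phi_a(A,U)\frac{\theta_3(A)}{\theta_3(U)}.
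\end{equation}

Now let $\rho_c=2$ and $\rho_r\ge3$. By Lemma \ref{l1} all four expressions in (\ref{c3}) are constant. So $\theta_4\propto\theta_2$ and $\theta_3\propto\theta_1$. Writing $t=t_1$, $s=t_2$, and moving a function of $u$ from $\Phi$ to $\Psi$, we obtain
\[
s(y)+\kappa s(Y)=\tau(w),\quad w=t(x)+\kappa't(X),\qquad
\Phi=c\,\frac{s(b)}{s'(u)}+c'\,\frac{t(a)}{t'(u)},
\]
with nonzero constants $\kappa,\kappa',c,c'$. We let $L$ be the linearization of this form of the equation. With $\omega=\theta_2/\theta_1$,
\begin{equation}\label{LP}
\begin{split}
L\Phi={}&c\,\tau\bigl(t(y)+\kappa't(Y)\bigr)+c'\Bigl[\frac{t(x)}{\omega(y)}+\kappa\frac{t(X)}{\omega(Y)}\Bigr]\\
&-\tau'(w)\Bigl\{c\bigl[\omega(x)s(y)+\kappa'\omega(X)s(Y)\bigr]+c'\tau^{-1}\bigl(s(x)+\kappa s(X)\bigr)\Bigr\}.
\end{split}
\end{equation}

On the left and right columns we use the coordinates $p_j=t(u_{0,j})$ and $q_j=s(u_{1,j})$. The operators
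\[
D_1=\sum_j\kappa'(-\kappa')^{-j}\pa_{p_j},\qquad D_2=\sum_j\kappa(-\kappa)^{-j}\pa_{q_j}
\]
annihilate all $p_j+\kappa'p_{j+1}$ and $q_j+\kappa q_{j+1}$, so they act on solutions. The expression $L\Psi$ is a function of the left column plus a function of the right column. Hence $D_1D_2L\Phi=0$, i.e.
\begin{equation}\label{DD}
c'\kappa\bigl[\kappa'(1/\omega)_s(y)+(1/\omega)_s(Y)\bigr]=c\kappa'\tau'(w)\bigl[\kappa\omega_t(x)+\omega_t(X)\bigr].
\end{equation}
Applying $D_1$ once more, we get $\kappa\kappa'\omega_{tt}(x)=\omega_{tt}(X)$. So $\omega_{tt}$ is constant. In the same way $(1/\omega)_{ss}$ is constant.

Let $\omega$ be nonconstant. If $t$ were a logarithm, $\omega$ would be a linear combination of $e^{t},1,e^{-t}$, and $\omega_{tt}$ would not be constant. The same applies to $s$. So $t$ and $s$ are M\"obius functions with different poles, and we can make $t=u$, $s=1/u$. Then $\omega=-t^2$ and $\kappa\kappa'=1$, and (\ref{DD}) reads $c'\tau=cw\tau'$. A non-affine M\"obius solution must be $\tau=\const/w$. The equation is
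\[
(\kappa x+X)(\kappa y+Y)=\const\cdot yY,
\]
and the reflection $n\to-n$ brings it to the form L4.

Let $\omega$ be constant. We can make $s=t$, and then $\kappa\ne\kappa'$ as the equation is nontrivial. From (\ref{LP}),
\[
D_2L\Phi=c(\kappa-\kappa')\bigl[\tau'(q_0+\kappa'q_1)-(\tau'\circ\tau^{-1})(q_0+\kappa q_1)\bigr].
\]
On the other hand $D_2L\Psi=N(q_{-1},q_0,q_1)-N(q_0,q_1,q_2)$, where $N=D_2\bigl(s'(y)\Psi_{1,0}\bigr)$. This cannot depend on $q_{-1}$ or $q_2$, so $N$ depends on its middle argument only. Applying $\pa_{q_0}\pa_{q_1}$, we obtain
\[
\kappa'\tau'''(q_0+\kappa'q_1)=\kappa\,(\tau'\circ\tau^{-1})''(q_0+\kappa q_1).
\]
The two arguments are independent. So $\tau$ is a polynomial, which is impossible. The result of this case is:

\begin{theorem}\label{t2}
If a nontrivial equation satisfies the test and exactly one of its ranks equals 2, then it is equivalent to a case of L4.
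\end{theorem}

\paragraph{Case 3: $\rho_r=\rho_c=2$.}
Now $\tau$ is affine. After redefining the $m_i$, which changes the $\theta_i$ by constant factors only, the equation becomes $z(x,y)=\tilde z(X,Y)$, where
\begin{equation}\label{mult}
z=m_1(x)m_2(y),\qquad \tilde z=m_3(X)m_4(Y),
\end{equation}
or
\begin{equation}\label{add}
z=m_1(x)+m_2(y),\qquad \tilde z=m_3(X)+m_4(Y).
\end{equation}
As the equation is nontrivial, $z(u,b)$ and $\tilde z(u,b)$ are functionally independent.

{\bf Step 1.} The two sides of the first relation (\ref{c3}) are equal to $\varphi(z(u,b))$ and $\varphi(\tilde z(U,B))$, with one function $\varphi$. Comparing the two resulting formulas for $\Phi_b$, we get
\begin{equation}\label{phi}
\frac{\varphi(z(u,b))}{\varphi(\tilde z(u,b))}=\frac{\theta_2(b)\,\theta_4(u)}{\theta_2(u)\,\theta_4(b)}.
\end{equation}
Expanding the logarithmic differential of (\ref{phi}) in the basis $dz$, $d\tilde z$, we see that $\varphi'/\varphi$ is rational. So $\log\varphi$ is a rational function plus a linear combination of logarithms. The rational parts must cancel in (\ref{phi}). They are therefore constant, since $z$ and $\tilde z$ are independent. Thus $\varphi=\const\prod(z-z_j)^{\ell_j}$.

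The curve $z=z_j$ is irreducible, except for $z_j=0$ in the case (\ref{mult}). An irreducible curve of this kind must cancel against a level curve of $\tilde z$, and vice versa. Two different pencils share at most one curve. So $\varphi$ has at most one such factor $(z-z_0)^\ell$, and if $\ell\ne0$, the curves $z=z_0$ and $\tilde z=z_0$ coincide.

When $\varphi$ is rational, no choice of branches is involved in (\ref{phi}), and $b=u$ gives
\begin{equation}\label{diag}
\varphi(z(u,u))=\varphi(\tilde z(u,u)).
\end{equation}

{\bf Step 2.} Consider (\ref{mult}). Let $p_i$ be the zero and $q_i$ the pole of $m_i$. We use formal linear combinations of points of the sphere:
\[
\Theta_i=[p_i]+[q_i];\qquad P_i=[p_i]-[p_{i+2}],\quad N_i=[q_i]-[q_{i+2}]\quad(i=1,2);
\]
\[
Z=\Theta_1+\Theta_2-\Theta_3-\Theta_4=P_1+N_1+P_2+N_2 .
\]
In the second lattice direction the role of $Z$ is played by $\bar Z=\Theta_1+\Theta_3-\Theta_2-\Theta_4$. Note that $P_i=N_i\ne0$ is impossible, as $p_i\ne q_i$.

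Let $1+\mu$ and $1+\mu'$ be the orders of vanishing of $\varphi$ at $0$ and $\infty$, so that $\ell=-2-\mu-\mu'$. We compare the orders of both sides of (\ref{phi}) along the lines $b=\const$ and $u=\const$. Doing the same for $\Phi_a$, with some numbers $\lambda,\lambda'$, we obtain
\begin{equation}\label{div}
\begin{array}{ll}
\mu P_2+\mu'N_2=0,\qquad&\mu P_1+\mu'N_1=-Z,\\[2pt]
\lambda P_1+\lambda'N_1=0,&\lambda P_2+\lambda'N_2=-Z.
\end{array}
\end{equation}

Let $Z\ne0$. Then each pair $P_i,N_i$ is linearly dependent and its span contains $Z$. So all $P_i,N_i$ belong to $\{0,\pm\delta\}$ for some $\delta=[r]-[r']$. Choosing the sign of $\delta$, we have $Z=\delta$ or $Z=2\delta$. For the same reason $\bar Z$ always involves at most two points.

If $Z=\delta$, then up to $n\to-n$ we have $P_2=-N_2\ne0$, and exactly one of $P_1,N_1$ vanishes. This means that $\Theta_2=\Theta_4=[r]+[r']$, $\Theta_1=[r]+[s]$ and $\Theta_3=[r']+[s]$, with $s\ne r,r'$. Then $\bar Z=2[s]-[r]-[r']$ involves three points, a contradiction.

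If $Z=2\delta$, each pair $P_i,N_i$ consists of $\delta$ and $0$. The cases $P_1=P_2=0$ and $N_1=N_2=0$ contradict (\ref{div}). Inverting $z$ and $\tilde z$ if necessary, we have $P_1=N_2=0$. Then $\mu=0$, $\mu'=-2$ and $\varphi\propto z$. Relation (\ref{diag}) fixes the constant factor in the equation, which reads
\begin{equation}\label{hiet}
\frac{(x-s)(y-r)}{(x-r)(y-s')}=\frac{(X-s)(Y-r')}{(X-r')(Y-s')}.
\end{equation}
For $s=s'$ it is trivial in the second direction. Otherwise the four points are distinct, and $(s,s',r,r')=(0,\infty,1,c)$ gives L9.

It remains to consider $Z=\bar Z=0$, i.e.\ $\Theta_1=\Theta_4$ and $\Theta_2=\Theta_3$. If also $\Theta_1=\Theta_2$, the equation is equivalent to $xy^{\pm1}X^{\pm1}Y^{\pm1}=\const$. It is nontrivial only for an odd number of minus signs, and is then equivalent to $Y=xyX$.

Let $\Theta_1\ne\Theta_2$, so that $P_i+N_i\ne0$. If $(\mu,\mu')\ne(0,0)$, then (\ref{div}) gives $N_1=N_2=0$ or $P_1=P_2=0$. As $\Theta_1$ and $\Theta_2$ share at most one point, all four $m_i$ then have the same pole or the same zero. This cannot happen in both directions, because in the second direction $m_1,m_2$ are replaced by $m_1,1/m_3$. So up to $n\leftrightarrow m$ we have $\mu=\mu'=0$. After rescaling $z$ and $\tilde z$, we get $\varphi\propto z/(z-1)^2$.

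Now $\tilde z=\const\cdot m_2(X)^{\pm1}m_1(Y)^{\pm1}$, and (\ref{diag}) gives $\tilde z(u,u)=z(u,u)^{\pm1}$. As $\Theta_1\ne\Theta_2$, it follows that $\tilde z(X,Y)=z(Y,X)^{\pm1}$. The common curve $z=1$ is therefore symmetric. It is not the diagonal, again because $\Theta_1\ne\Theta_2$. So it is the graph of an involution, which we make $u\mapsto-u$. With $m=m_1$ the equation becomes
\begin{equation}\label{pm}
\frac{m(x)}{m(-y)}=\Bigl(\frac{m(Y)}{m(-X)}\Bigr)^{\pm1}.
\end{equation}
Using $u\to1/u$ and scalings, we can take either $m=u-1$, or $m=(u-r)/(u-s)$ with $rs=1$ and $r^2\ne s^2$.
\begin{itemize}
\item Let $m=(u-r)/(u-s)$. With the upper sign we take $m(u)/m(-r)$ as the new variable and get L5 with $c=-(r+s)^2/4$. With the lower sign, (\ref{pm}) is L6 with $\kappa=-(r+s)$.
\item Let $m=u-1$. The upper sign gives $(x-1)(X+1)=(y+1)(Y-1)$. After $n\leftrightarrow m$, in the variable $2/(1-u)$, this is L5 with $c=0$. The lower sign gives L8.
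\end{itemize}

{\bf Step 3.} Consider (\ref{add}). Now $\varphi\propto(z-z_0)^\ell$, and $\theta_i$ has a double root at the pole $q_i$ of $m_i$. With $N_i$ as above, (\ref{phi}) gives $(\ell+2)N_2=0$ and $\ell N_1=2N_2$. So $N_2\ne0$ implies $\ell=-2$ and $N_1+N_2=0$. The same argument for $\Phi_a$ shows that $N_1\ne0$ implies $N_1+N_2=0$. Thus $N_1+N_2=0$ in all cases. Together with the second direction this yields $q_1=q_4$ and $q_2=q_3$.

If $q_1=q_2$, the equation is equivalent to a linear one. Otherwise $\ell=-2$. We make $q_1=\infty$, $q_2=0$, $z_0=0$, and rescale so that $z=x+1/y+\gamma$. By (\ref{diag}), $\tilde z(X,Y)=\pm z(Y,X)$. The common curve $z=0$ is symmetric, so $\gamma=0$ and
\begin{equation}\label{kdv}
x+1/y=\pm(Y+1/X).
\end{equation}
The upper sign gives L7. With the lower sign, the substitution $u\to i(u+1)/(u-1)$ gives L6 with $\kappa=-2$. We can summarize this case as follows:

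\begin{theorem}\label{t3}
If a nontrivial equation with $\rho_r=\rho_c=2$ satisfies the test, then it is equivalent to one of L5--L10.
\end{theorem}

\section{General picture}\label{sec4}

The equations obtained above are collected in Table \ref{tab}. The family L1 consists of:
\begin{itemize}
\item the Klein type equations;
\item the equations obtained by $u_{n,m}\to u_{n,m}+\gamma_1n+\gamma_2m$ from Klein type equations invariant under all shifts of $u$;
\item the equations obtained by $u_{n,m}\to\gamma_1^n\gamma_2^mu_{n,m}$ from homogeneous quadratic Klein type equations.
\end{itemize}

\begin{table}[ht]
\caption{The affine linear equations which satisfy the test. Here $x=u_{0,0}$, $y=u_{1,0}$, $X=u_{0,1}$, $Y=u_{1,1}$. The constants take all values for which the equation is irreducible, depends on all four variables and is nontrivial. The last column gives the corresponding equations of \cite{ly11}.}\label{tab}
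\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
N & Equation & In \cite{ly11}\\ \hline\hline
L1 & Klein type equations and their transforms described above & $Q_V$\\ \hline
L2 & $xY-yX+k\,xyXY=1$ & T3 ($k=9$)\\ \hline
L3 & $(x-X)(y-Y)+c_1(x-Y)+c_2(X-y)+c_3=0$ & T4\\ \hline
L4 & $xX+c_1xy+c_2(xY+yX)+c_3XY=0$ & T5--T7\\ \hline
L5 & $Y(X+c)(y-1)=x(y+c)(X-1)$ & T1, T1*\\ \hline
L6 & $(xY-1)(y+X-\kappa)=(1-yX)(x+Y+\kappa)$ & T2\\ \hline
L7 & $Y-x=1/y-1/X$ & T2*\\ \hline
L8 & $(x-1)(Y-1)=(y+1)(X+1)$ & \\ \hline
L9 & $x(y-1)(X-c)=X(x-1)(Y-c)$ & \\ \hline
L10 & linear equations, and $Y=xyX$ & \\ \hline
\end{tabular}
\end{center}
\end{table}

Let us check that each of these equations has, in each direction, an autonomous three-point symmetry which depends on both neighbours. We denote by $a,u,b$ three consecutive values in the direction considered.

\begin{enumerate}
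\item By Proposition 5.1 of \cite{x09}, a Klein type equation has the symmetry
\begin{equation}\label{ydkn}
u_t=\frac{h(u,b)}{b-a}-\frac12\,\pa_bh(u,b)
\end{equation}
and its analogue in the second direction. If $\E$ is invariant under shifts, or is homogeneous quadratic, then so is $h$. The flows then commute with shifts, or with scalings, and remain autonomous under the transformations defining L1.

\item For $k\ne0$, a scaling brings L2 to the form $xyXY-1+\gamma(xY-yX)=0$. The substitution
\begin{equation}\label{gauge}
u_{n,m}\to(i^{\,n+m}u_{n,m})^{(-1)^m}
\end{equation}
turns it into the Klein type equation $xy+XY+\gamma(xX+yY)=0$. Transforming (\ref{ydkn}) back, we get $u_t=u(b-a)/(b+a)$ in both directions. This flow does not depend on $k$, so it is a symmetry for $k=0$ too.

\item For L3--L7 both symmetries are given in \cite{ly11}, see Theorems 2, 3, 5, 7, 8 and Table 1 there.

\item Eq.~L8 is invariant under $n\leftrightarrow m$. Under the flow
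\[
u_t=(u^2-1)\Bigl(\frac1{b+u}-\frac1{u+a}\Bigr)
\]
both $z_n=(u_n-1)/(u_{n+1}+1)$ and $z_n=(u_n+1)/(u_{n+1}-1)$ satisfy $(\log z_n)_t=1/(1+z_{n+1})-1/(1+z_{n-1})$. So this flow is a symmetry.

\item Eq.~L9 equates the values of $z_n=u_n(u_{n+1}-r)/(u_n-r)$ on two rows, with $r=1$ and $r=c$. The flow $u_t=u(b-u)+(a-u)/a$ gives
\[
(\log z_n)_t=z_{n+1}-z_n+1/z_n-1/z_{n-1}
\]
for every $r$, so it is a symmetry. In the form (\ref{hiet}), the change $n\leftrightarrow m$ just exchanges $(r,r')$ with $(s,s')$. This provides the second symmetry.

\item A linear equation has the symmetry $u_t=a+b-2u$ in both directions. The equation $Y=xyX$ is linear in $\log u$.
\end{enumerate}

Combining this with Theorems \ref{t1}--\ref{t3}, we arrive at the main result.

\begin{theorem}\label{main}
For a nontrivial autonomous affine linear equation (\ref{i1}) the following statements are equivalent:
\begin{enumerate}
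\item It satisfies the generalized symmetry test.
\item It has, in each lattice direction, an autonomous three-point symmetry which depends on both neighbours.
\item Up to a constant M\"obius transformation and the symmetries of the lattice, it belongs to one of the families L1--L10.
\end{enumerate}
\end{theorem}

The equivalence of the first two statements had been observed in practice \cite{ly11,gy12}. Theorem \ref{main} proves it for the whole class.

None of the ten families is new; the content of the theorem is that there are no others. Eq.~L7 and eq.~L2 with $k\neq0$ are Hirota's discrete KdV and sine-Gordon equations \cite{h77}. Eqs.~L3 and L4 come from \cite{hiv07}. Eq.~L2 with $k=0$ and eq.~L8 are Hirota's discrete Liouville equations, see \cite{as99,gy12}. Eq.~L9 is Hietarinta's equation \cite{h04}, linearized in \cite{rjgt06}.

The list becomes shorter if lattice-dependent M\"obius transformations are allowed. It is shown in \cite{ly11} that Klein type equations then reduce to $Q_V$, and that L3 and L4 reduce to T4--T7. By (\ref{gauge}), L2 with $k\ne0$ reduces to $Q_V$ too. The substitution $u\to u^{(-1)^m}$ exchanges the two signs in (\ref{pm}) when $rs=1$, and $u\to(-1)^mu$ exchanges the two signs in (\ref{kdv}). So L6 reduces to L5 with $c=-\kappa^2/4$ if $\kappa^2\ne4$, and to L7 if $\kappa^2=4$. In particular, Theorem 10 of \cite{ly11}, on the inequivalence of T1--T7, needs two corrections: T3 can be transformed into a Klein type equation, and the generic T2 into T1. We obtain:

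\begin{theorem}\label{short}
Up to $(n,m)$-dependent M\"obius transformations and the symmetries of the lattice, a nontrivial autonomous affine linear equation which satisfies the test is a case of $Q_V$, T1, T2*, T4, T5, T6 or T7, or one of the linearizable equations L2 with $k=0$, L8, L9, L10.
\end{theorem}

The classification of the 16-parameter class with respect to lattice-dependent symmetries, or to symmetries of higher order, is not covered by these results.

\appendix
\section{Twisted Klein symmetries}\label{app}

Let $\rho_r,\rho_c\ge3$, and let alternative (A) of Section \ref{sec3} hold in both directions. We regard $\E$ as a form linear in each of four vectors of $\mathbb C^2$. There are $\alpha,\beta\in SL_2(\mathbb C)$ such that
\begin{equation}\label{tw}
\E(y,\alpha x,Y,\alpha X)=\pi_1\E(x,y,X,Y),\qquad \E(X,Y,\beta x,\beta y)=\pi_2\E(x,y,X,Y).
\end{equation}
Composing these relations in both orders, we get $\E(Y,\alpha X,\beta y,(\alpha\beta-\beta\alpha)x)\equiv0$. As $\E$ is irreducible, $\alpha\beta=\beta\alpha$.

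The action of $\beta$ on all four variables multiplies $\E$ by $\pi_2^2$. Let us show that $\pi_2^2=1$. The second relation (\ref{tw}) gives $h=\pi_2^2H$, which settles the case $h=H$.

In the other case the left edge has a unique null pair $(p,q)$. By the second relation $(q,\beta p)$ is a null pair too, so $p=q=\beta p$. By the first relation $(p,p)$ is also the null pair of the right edge. We make $p=\infty$. Then $\beta$ is affine and $\E$ has total degree exactly 2. An affine map with multiplier $\mu$, normalized to lie in $SL_2$, multiplies a leading part of degree $j$ by $\mu^{j-2}$. So again $\pi_2^2=1$. In the same way $\pi_1^2=1$.

Thus $\E$ is invariant under $\alpha$ and $\beta$. If both act as the identity, $\E$ is of Klein type. Otherwise, as they commute in $SL_2$, we can make both of them shifts or both of them scalings.

Let $\alpha u=u+\lambda$ and $\beta u=u+\mu$. A polynomial invariant under one nonzero shift is invariant under all shifts. The substitution $u_{n,m}\to u_{n,m}+(\lambda n+\mu m)/2$ removes $\alpha$ and $\beta$ from (\ref{tw}). So the equation belongs to L1.

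Let $\alpha u=\lambda u$ and $\beta u=\mu u$, with $(\lambda,\mu)\ne(1,1)$. If $\E$ has a nonzero homogeneous part of degree $j$, then $\lambda^{j-2}=\mu^{j-2}=1$. So there are no parts of degree 1 or 3. If $\E$ is homogeneous quadratic, the substitution $u_{n,m}\to\lambda^{n/2}\mu^{m/2}u_{n,m}$ shows that it belongs to L1.

Otherwise $\lambda^2=\mu^2=1$ and
\[
\E=k_4\,xyXY+\E_2+k_0,\qquad (k_0,k_4)\ne(0,0),
\]
where $\E_2$ is homogeneous quadratic. The substitutions $(y,\lambda x,Y,\lambda X)$ and $(X,Y,\mu x,\mu y)$ preserve the first and the last term, so they preserve $\E_2$.

For $(\lambda,\mu)=(-1,1)$ this gives $\E_2\propto xX+yY$, and for $(\lambda,\mu)=(1,-1)$ it gives $\E_2\propto xy+XY$. In both cases one of the ranks equals 2, which is excluded. For $\lambda=\mu=-1$ we get $\E_2\propto xY-yX$, and $\E_2\ne0$ because of the ranks. Using $u\to1/u$ we make $k_0\ne0$, and a scaling leads to L2.

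\end{document}
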